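# A Dichotomy for Sending Correlated Sources over Multiuser Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lossless transmission of any number of correlated sources to receivers with side information is considered. Source distributions are shown to fall into two classes, which a finite algebraic test tells apart. For the first class, called Mal'cev sources, operational source-channel separation is optimal over every compound multiple access channel, and the optimal source-channel rate is given by a computable formula. Separation extends to interference, two-way and relay networks in which side information concerns the desired sources. For every source outside this class, operational separation fails already with one receiver. If such a source has rational probabilities, no algorithm can approximate its optimal rate over compound multiple access channels.

## I. Introduction

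Over a point-to-point channel, the number of channel uses needed per source sample is the source entropy divided by the channel capacity. This theorem of Shannon makes the optimal rate computable, and it lets the source and the channel be described separately. Neither consequence is assured once several transmitters hold correlated sources. Cover, El Gamal and Salehi [2] showed that passing the correlation on to the channel inputs can beat Slepian–Wolf coding followed by a code for independent messages.

Gündüz, Erkip, Goldsmith and Poor [1] organized the problem around four questions.

1. Is the optimal source-channel rate computable?
2. Do statistically independent source and channel codes attain it?
3. Is it found by comparing the Slepian–Wolf region with the capacity region?
4. Failing that, is it found by comparing some other source region with some other channel region?

Following Tuncel [3], they call the modularity in the second and fourth questions *operational separation*. They established it for particular structures of two sources and side information.

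This paper determines, for any number of transmitters, exactly which sources admit operational separation. The same sources turn out to be those for which the first question has a positive answer. The criterion has two parts. The transmitters must be able to carry out, without communicating, an operation that behaves like $s-t+u$. In addition, any two features of the source that are preserved by local processing must be independent given their common part. We call such sources *Mal'cev sources*. The contributions are as follows.

- For a Mal'cev source, we find the optimal rate over every compound multiple access channel (MAC) with arbitrary receiver side information. The channel region in the formula depends on the source only through its support, and it can be computed with an explicit error bound.
- For every other source, we exhibit single-receiver MACs on which operational separation fails.
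- For every other source with rational probabilities, we show that the optimal rate over compound MACs is uncomputable. The reduction uses deterministic channels without side information, and its number of receivers depends on the instance.
- We extend operational separation for Mal'cev sources to networks with relays, feedback and general demands. There the channel region is a multi-letter one.

Section II reviews earlier work, and Section III defines Mal'cev sources. Section IV gives the model and the main theorem. Sections V and VI prove its two halves, and Section VII treats general networks. Section VIII concludes, and the Appendices contain the longer proofs.

## II. Prior Work

The sufficient conditions of [2] are not necessary [4], and they were weakened in [5]. Necessary conditions were derived in [6] from the spectral method of Witsenhausen [7], which we also use. Exact results for arbitrary MACs cover independent messages shared by subsets of the transmitters [8], [9], and the side information structures of [1]. Our decoder follows Tuncel's joint decoder for broadcasting a single source [3].

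Körner and Marton [10] discovered the advantage of giving all encoders the same linear code. Heidari and Pradhan [11] used it to obtain sufficient conditions for three sources over a MAC. These works give coding schemes, but they do not classify the sources for which an exact solution exists.

Undecidability is known for network coding [12]. Wydaeghe [13] proves that Gaussian network capacities are uncomputable and reviews related results for discrete channels with independent messages. Here the source is fixed, and we ask which sources make the problem hard. Our undecidable problem is the subgroup test of Bowen, Chapman, Lubotzky and Vidick [14], [15].

The algebra comes from constraint satisfaction. Describing a relation by the possible values of one coordinate given the earlier ones is due to Bulatov and Dalmau [16]. Mal'cev operations and matrices with rank-one blocks govern the complexity of counting solutions [17], [18]. That theory suggested our criterion, and the rectangularity argument in Appendix B is modelled on it. We prove all the algebraic statements that we need beyond elementary lattice theory.

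## III. Preliminaries

### A. Notation

The source $S=(S_1,\dots,S_K)$ has law $P$ with finite support $\Omega\subseteq\mathcal S_1\times\dots\times\mathcal S_K$. Independent samples are written $S^m=(S(1),\dots,S(m))$. The $k$th *component* of a letter or sequence is the part seen by transmitter $k$.

For an equivalence relation $\theta$ on $\Omega$, $[s]_\theta$ is the class of $s$, and $P_\theta(s)=P([s]_\theta)$. Classes of sequences are taken letter by letter. Equivalence relations are ordered by inclusion, with meet $\wedge$ and join $\vee$. The relation of having the same $k$th component is $\alpha_k$. Common parts are in the sense of Gács and Körner [19], and typicality is strong typicality [20].

### B. Mal'cev Sources

**Definition III.1.** A map $\Omega^m\to\Omega$ is *local* if, for every $k$, its $k$th component depends only on the $k$th components of its arguments. An equivalence relation $\theta$ is a *congruence* if $[F(s^m)]_\theta$ depends only on $[s^m]_\theta$ for every local map $F$.

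Constants and projections are local, and so are compositions of local maps. Every $\alpha_k$ is a congruence. By changing one argument at a time, we see that it suffices to test a relation on local maps of one argument. The congruences are closed under $\wedge$ and $\vee$.

**Definition III.2.** $P$ is a *Mal'cev source* if the following hold.

- **(M1)** Some local map $\mu:\Omega^3\to\Omega$ satisfies $\mu(s,t,t)=\mu(t,t,s)=s$ for all $s,t$.
- **(M2)** $P_\theta(s)P_\phi(s)=P_{\theta\wedge\phi}(s)P_{\theta\vee\phi}(s)$ for all congruences $\theta,\phi$ and all $s\in\Omega$.

Condition (M2) says that $[S]_\theta$ and $[S]_\phi$ are independent given their common part $[S]_{\theta\vee\phi}$. For rational $P$, both conditions can be checked by a finite search.

### C. Examples

*Independent sources* are Mal'cev. Give each alphabet a cyclic group structure and take $\mu=s-t+u$. The congruences are the meets of the $\alpha_k$.

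*Two sources* are Mal'cev exactly when they are independent given their common part. Necessity is (M2). Conversely, $\Omega$ is then a disjoint union of product sets. Let $\mu(s,t,u)$ be $s-t+u$ if all three arguments lie in one of these sets, $u$ if only $s$ and $t$ share a set, and $s$ otherwise. Testing with two-valued local maps shows that the only congruences are equality, $\alpha_1$, $\alpha_2$, $\alpha_1\vee\alpha_2$ and $\Omega^2$. They satisfy (M2).

*Group sources* are Mal'cev. Here transmitter $k$ sees a uniform element of a finite group modulo a normal subgroup $N_k$, with $\bigcap_k N_k$ trivial. Take $\mu=st^{-1}u$. Multiplication is local, so every congruence comes from a normal subgroup, and (M2) is the identity $|N||N'|=|N\cap N'||NN'|$.

*Latin squares* show that pairwise tests are not enough. Let $S_1,S_2$ be independent and uniform, and let $S_3=S_1\circ S_2$ for a Latin square $\circ$. The sources are pairwise independent, but they are Mal'cev only when $\circ$ is an abelian group after relabelling (compare [21]). To see this, relabel so that $\circ$ has an identity $e$. Locality forces the three components of $\mu$ to be one map $\bar\mu$. The operation $a*c=\bar\mu(a,e,c)$ has identity $e$ and satisfies $(a*c)\circ(a'*c')=(a\circ a')*(c\circ c')$. The Eckmann–Hilton argument then makes $\circ$ commutative and associative.

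## IV. System Model

A compound MAC is a finite memoryless channel with $K$ inputs and finitely many receivers. Transmitter $k$ maps $S_k^m$ to $X_k^n$. Receiver $j$ must reproduce $S^m$ from its output $Y_j^n$ and its side information $W_j^m$. The source and side information letters are jointly i.i.d., finite-valued and independent of the channel noise.

The *optimal source-channel rate* $b^*$ is the infimum of the $b$ for which there are codes with $m\to\infty$, $n\le bm$ and vanishing error probability at all receivers. The *source vector* $h$ has entries
$$h_{j,\theta}=H(S\mid [S]_\theta,W_j),$$
where $\theta$ ranges over the equivalence relations on $\Omega$. The following definition makes the fourth question precise.

**Definition IV.1.** $P$ *admits operational separation* if every compound MAC has a set $\mathcal C$ such that, for all side information,
$$b^*=\inf\{b>0: h\in b\,\mathcal C\}.\tag{1}$$

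We say that the optimal rate of $P$ is *computable* if an algorithm, given a compound MAC and side information with rational probabilities, approximates $1/(1+b^*)$ to any requested accuracy.

**Theorem IV.1.** For any number of transmitters and any source $P$, the following are equivalent:

- (a) $P$ is a Mal'cev source;
- (b) $P$ admits operational separation.

If $P$ has rational probabilities, they are also equivalent to:

- (c) the optimal rate of $P$ is computable.

Section V shows that (a) implies (b) and (c). Section VI proves both converses.

## V. Compound MAC with Mal'cev Sources

The coding scheme rests on a hash function that each transmitter evaluates on its own data. For $s^m,\tilde s^m\in\Omega^m$, let $\theta(s^m,\tilde s^m)$ be the least congruence containing all the pairs $(s(t),\tilde s(t))$.

**Lemma V.1.** Let $P$ be Mal'cev. For every $m$ there is a random local map $F:\Omega^m\to\Omega$ with the following property. For all $s^m,\tilde s^m$, the value $F(s^m)$ has law $P$. Given $F(s^m)=a$, the value $F(\tilde s^m)$ has law $P$ conditioned on $[a]_{\theta(s^m,\tilde s^m)}$.

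*Proof:* The proof is given in Appendix A. ∎

Let $V^r$ consist of $r$ independent letters with law $P$, and let $Q$ be a finite random variable independent of $V^r$. Let $X_k=f_k(V_k^r,Q)$. Define $\mathcal C_r$ as the set of nonnegative vectors that satisfy, for some such choice,
$$c_{j,\theta}\le I(V^r;Y_j\mid [V^r]_\theta,Q)\quad\text{for all }j\text{ and all congruences }\theta .$$
Let $\mathcal C$ be the closure of $\bigcup_r\mathcal C_r$. Coordinates of $h$ that do not correspond to congruences are ignored.

**Theorem V.2.** For a Mal'cev source, (1) holds with this region $\mathcal C$.

*Proof:* For achievability, fix $r$, $Q$ and the $f_k$ so that $h_{j,\theta}<bI(V^r;Y_j\mid[V^r]_\theta,Q)$ whenever $h_{j,\theta}>0$. Take $n=\lfloor bm\rfloor$.

*Code generation:* For each channel use $t$, independently draw $Q_t$ and a tuple $\Phi_t$ of $r$ independent maps from Lemma V.1.

*Encoders:* Transmitter $k$ computes the $k$th component of $\Phi_t(S^m)$, applies $f_k(\cdot,Q_t)$, and sends the result.

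*Decoder:* Receiver $j$ looks for the unique $\tilde s^m$ that is typical with $W_j^m$ and for which $(Q_t,\Phi_t(\tilde s^m),Y_{j,t})_{t\le n}$ is typical.

*Probability of error:* The true sequence $s^m$ passes both tests with probability tending to one. Group the other sequences according to $\theta=\theta(s^m,\tilde s^m)$. Those in one group satisfy $[\tilde s^m]_\theta=[s^m]_\theta$. Hence at most $2^{m(h_{j,\theta}+o(1))}$ of them pass the first test, and none does if $h_{j,\theta}=0$.

By Lemma V.1, $\Phi_t(\tilde s^m)$ is a conditionally independent copy of $\Phi_t(s^m)$ given its $\theta$-classes, independently over $t$. Each such sequence therefore passes the second test with probability at most $2^{-n(I(V^r;Y_j|[V^r]_\theta,Q)-o(1))}$. A union bound over the finitely many pairs $(j,\theta)$ completes the direct part.

For the converse, Fano's inequality and the Markov chain $W_j^m-S^m-Y_j^n$ give
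$$m h_{j,\theta}-o(m)\le I(S^m;Y_j^n\mid[S^m]_\theta,W_j^m)\le I(S^m;Y_j^n\mid[S^m]_\theta)\le\sum_{t=1}^n I(S^m;Y_{j,t}\mid[S^m]_\theta).$$
The last step holds because the outputs are independent over time given $S^m$. Take $V^r=S^m$ and let $Q$ be a uniform time index. ∎

The converse uses arbitrarily large $r$. The next result shows that a small $r$ is nearly as good.

**Proposition V.3.** Let $P$ and $P'$ be Mal'cev sources with support $\Omega$, and let $\pi=\min_sP'(s)$. Every point of the region $\mathcal C$ for $P$ is within
$$\eta_r=2\max_j|\mathcal Y_j|\,|\Omega|^{1/2}(1-\pi^2)^{r/4}$$
in each coordinate of a point of the region $\mathcal C_r$ for $P'$. Consequently $\mathcal C$ depends only on the channel and on $\Omega$, and (a) implies (c).

*Proof:* By convexity it suffices to treat encoders $f=(f_k)$ acting on $m$ letters with $Q$ constant. Let $\Phi$ be a tuple of $m$ independent maps $\Omega^r\to\Omega$ from Lemma V.1 for $P$. Draw $V^r$ from $P'$, take $Q=\Phi$, and send $f(\Phi(V^r))$. Since $\Phi(V^r)$ has law $P^m$, the entropy of $Y_j$ given the channel inputs is unchanged.

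Let $p$ and $\bar p$ be the conditional laws of $Y_j$ given $([V^r]_\theta,\Phi)$ and given $[\Phi(V^r)]_\theta$, respectively. The new and old mutual informations differ by $\mathbb EH(p)-\mathbb EH(\bar p)$. The second conditioning is a function of the first, so
$$\mathbb E\|p-\bar p\|_2^2=\mathbb E\|p\|_2^2-\mathbb E\|\bar p\|_2^2 .$$

Let $\tilde V^r$ be a conditionally independent copy of $V^r$ given $[V^r]_\theta$. Then $\mathbb E\|p\|_2^2$ is the probability that separate channel uses with inputs $f(\Phi(V^r))$ and $f(\Phi(\tilde V^r))$ give the same output. Except with probability $|\Omega|^2(1-\pi^2)^r$, every pair in $\theta$ occurs among the letter pairs of $(V^r,\tilde V^r)$. In that case Lemma V.1 shows that the conditional collision probability is $\mathbb E\|\bar p\|_2^2$. Hence $\mathbb E\|p-\bar p\|_2^2\le|\Omega|^2(1-\pi^2)^r$. The bound $|x\log_2x-y\log_2y|\le2|x-y|^{1/2}$ on $[0,1]$ and Jensen's inequality give $\eta_r$.

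For computability, take $P'=P$. The supports tell us which entries of $h$ vanish. If all do, $b^*=0$. Otherwise let $h_{\min}$ be the least positive entry. The region $\mathcal C_r$ is the down-closed convex hull of finitely many computable vectors, so $t_r=\max\{t:th\in\mathcal C_r\}$ is computable. Finally, $t_r\le1/b^*\le t_r+\eta_r/h_{\min}$. ∎

For independent sources, the formula reduces to
$$H(S_A\mid S_{A^c},W_j)\le bI(X_A;Y_j\mid X_{A^c},Q)$$
for all $j$ and all sets $A$ of transmitters, with inputs independent given $Q$. For $K=2$ these are the sufficient conditions of [1, Sec. VI].

## VI. Compound MAC with All Other Sources

Throughout this section $P$ is not Mal'cev. In particular $H(S)>0$.

### A. Recodings

*Erasure side information with parameter $\epsilon$* is an erasure with probability $\epsilon$, independently of $S$, and equals $S$ otherwise. The case $\epsilon=1$ means no side information. Functions on $\Omega$ are extended by zero to $\prod_k\mathcal S_k$.

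**Definition VI.1.** Let $0<\epsilon\le1$. An *$\epsilon$-recoding* is a sequence of $K$-tuples of maps $\mathcal S_k^m\to\mathcal S_k^N$, with $m\to\infty$, whose combined output $Z^N$ on input $S^m$ satisfies:

- $N/m\to\epsilon$;
- the law of $Z(T)$ tends to $P$, where $T$ is uniform on $\{1,\dots,N\}$;
- $H(S^m\mid Z^N,W^m)=o(m)$ for erasure side information with parameter $\epsilon$.

The next lemma says that part of the source cannot be hashed.

**Lemma VI.1.** There are an equivalence relation $\gamma$ on $\Omega$ and functions $\psi_1,\dots,\psi_d$, $d\ge1$, each supported on one $\gamma$-class. The functions supported on a given class have mean zero and are orthonormal under $P$ conditioned on that class. Moreover:

1. There is no $\epsilon$-recoding with $\epsilon<1$.
2. For every $1$-recoding, $[Z(T)]_\gamma$ can be guessed from $([S^m]_\gamma,T)$ with vanishing error probability.
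3. For every $1$-recoding, each $\psi_q(Z(T))$ is within $o(1)$ in mean square of a linear combination of the variables $\psi_{q'}(S(t))$, with coefficients depending only on $([S^m]_\gamma,T)$.

*Proof:* The proof is given in Appendix B. ∎

Let $\mathcal T_\ell\subseteq\Omega^\ell$ be the set of blocks whose letter frequencies are within $\ell^{-1/3}$ of $P$. Its complement has probability at most $2|\Omega|e^{-2\ell^{1/3}}$.

In the channels below, each transmitter sends one bit that all receivers see without noise. The transmitters also send their components of one or more blocks of length $\ell$. Each channel use is *valid* or *invalid*, as a function of the blocks. Validity requires every block to lie in $\mathcal T_\ell$. At an invalid use, the receivers see only the bits and an erasure.

**Lemma VI.2.** Consider codes for such channels with $\ell,m\to\infty$, $n\ell\le(\epsilon+o(1))m$ and vanishing error probability. Suppose one receiver has erasure side information with parameter $\epsilon$ and sees, at valid uses, just the bits and one designated block. Then the expected number of invalid uses is $o(n)$, and the designated blocks, concatenated, form an $\epsilon$-recoding.

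*Proof:* Let $v$ be the expected number of valid uses. By Fano's inequality,
$$\epsilon mH(S)-o(m)\le H(Y^n)\le(K+1)n+v\ell\,(H(S)+o(1)).$$
Hence $n\ell/m\to\epsilon$ and $v/n\to1$. Typicality gives the second property of a recoding. The third holds because the blocks and $(K+1)n=o(m)$ further bits determine $Y^n$. ∎

### B. Failure of Operational Separation

**Theorem VI.3.** Let $\Gamma_\ell$ be the single-receiver channel with one block, which is valid exactly when it lies in $\mathcal T_\ell$ and is then shown to the receiver. Let $b_\ell^*(\epsilon)$ be its optimal rate with erasure side information. For every $\epsilon\in(0,1)$ and all large $\ell$,
$$b_\ell^*(\epsilon)>\epsilon/\ell\ge\epsilon\,b_\ell^*(1).$$
Hence $P$ does not admit operational separation.

*Proof:* Without side information, send the source uncoded, one block per use. The remaining entropy per use is at most $P^\ell(\mathcal T_\ell^c)\,\ell\log|\Omega|$, which is less than one bit for large $\ell$. Slepian–Wolf coding over the one-bit links supplies it, so $b_\ell^*(1)\le1/\ell$.

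If $b^*_\ell(\epsilon)\le\epsilon/\ell$ for infinitely many $\ell$, Lemma VI.2 produces an $\epsilon$-recoding, contrary to Lemma VI.1. Finally, erasure side information multiplies $h$ by $\epsilon$, so (1) would give $b_\ell^*(\epsilon)=\epsilon b_\ell^*(1)$. ∎

**Remark VI.1.** Only this scaling of $h$ was used. The theorem therefore also excludes source regions built from quantities $I(A;S\mid B,W_j)$, with auxiliary variables $A,B$ generated from $S$.

### C. Uncomputability

A *test* consists of a finite nonempty alphabet $\Sigma$, a finite prefix-closed set $D$ of words containing $\Sigma$ and the empty word $e$, and a family $\mathcal A$ of subsets of $D$. Given permutations $(\sigma_a)_{a\in\Sigma}$ of a finite set, let $\sigma_e$ be the identity and put $\sigma_{wa}=\sigma_w\circ\sigma_a$. A point $t$ *passes* if $\{w\in D:\sigma_w(t)=t\}\in\mathcal A$. The *value* of the test is the supremum, over all finite sets and permutations, of the fraction of points that pass.

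We use the following result.

**Subgroup test theorem** ([14, Sec. 7] with [15]). From a Turing machine one can compute a test whose value is $1$ if and only if the machine halts.

The tests of [14] draw one of finitely many challenges at random and allow inverse letters. To obtain the form above, require all challenges at once, replace each $a^{-1}$ by a new letter $\bar a$, and require $a\bar a$ to fix the point. These changes do not affect whether the value is $1$.

**Theorem VI.4.** If $P$ has rational probabilities, its optimal rate is not computable, even for deterministic compound MACs without side information.

*Proof:* Given a test and $\ell$, define a channel with one block $Z^w$ for each $w\in D$. A use is valid if all blocks lie in $\mathcal T_\ell$ and $\{w:Z^w=Z^e\}\in\mathcal A$. There is a receiver for each word $wa\in D$, each $v\in\{w,e\}$ and each set $\Lambda\subseteq\mathcal T_\ell$. At a valid use, this receiver sees
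$$Z^{wa}\ \text{ if }Z^{va}\in\Lambda,\qquad\text{and}\qquad Z^{w}\ \text{ if }Z^{v}\notin\Lambda,\tag{2}$$
with a blank in place of a block that is not shown.

Suppose the value is $1$. Choose permutations of $n_0$ points for which all but a fraction $\ell^{-2}$ pass. Split $n_0\ell$ source letters into blocks $B_1,\dots,B_{n_0}$, and at use $t$ send $Z_t^w=B_{\sigma_w(t)}$. The expected fraction of invalid uses is at most
$$\delta_\ell=\ell^{-2}+|D|P^\ell(\mathcal T_\ell^c)+|D|(\max_sP(s))^\ell .$$
Consider the receiver (2) and a point $t$ such that uses $t$ and $\sigma_a(t)$ are valid. It sees $B_{\sigma_{wa}(t)}$ at the first of these uses if $B_{\sigma_{va}(t)}\in\Lambda$, and at the second otherwise. Its remaining entropy per use is therefore at most $2\delta_\ell\,\ell\log|\Omega|$.

This is less than one bit for all $\ell\ge\ell_0$, where $\ell_0$ is computable from $P$ and $|D|$. Repeat the scheme and use random binning over the one-bit links, which serves all receivers at once. Thus $b^*\le1/\ell$ for all $\ell\ge\ell_0$.

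Conversely, Appendix C shows that the value is $1$ if $b^*\le1/\ell$ for infinitely many $\ell$. Hence the Turing machine fails to halt if and only if $b^*>1/\ell$ for some $\ell\ge\ell_0$. An approximation algorithm would let us search for such an $\ell$ and so enumerate the machines that do not halt. This is impossible. ∎

This completes the proof of Theorem IV.1.

## VII. Interference Channels, Two-Way Channels and General Networks

Consider a finite memoryless network in which the input of node $k$ may depend on $S_k^m$ and on its past channel outputs. A relay has a constant source. Node $j$ wants a subset of the sources, that is, $[S^m]_{\tau_j}$ for a meet $\tau_j$ of the $\alpha_k$.

The decoder of node $j$ uses $Y_j^n$ and side information $W_j^m$, where $W_j-[S]_{\tau_j}-S$ is a Markov chain. A node's own source is counted as wanted and is included in $W_j$. Other side information is used only for decoding. This model includes the two-way channel with adaptive encoders, and the interference channel with side information about the desired source.

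Let $\mathcal D$ be the closure of the set of nonnegative vectors satisfying
$$c_{j,\theta}\le\tfrac1nI([V^r]_{\tau_j};Y_j^n\mid[V^r]_\theta)\quad\text{for all }j\text{ and all congruences }\theta\ge\tau_j,$$
for some encoders that act on $V^r\sim P^r$ over $n$ channel uses.

**Theorem VII.1.** For a Mal'cev source, $b^*$ is the infimum of the $b$ for which the vector with entries $H([S]_{\tau_j}\mid[S]_\theta,W_j)$ lies in $b\mathcal D$.

*Proof:* For the converse, apply the first two inequalities in the converse of Theorem V.2 to $[S^m]_{\tau_j}$. The second one holds because $W_j^m-[S^m]_{\tau_j}-Y_j^n$ is a Markov chain.

For achievability, treat the given encoders and $n$ network uses as a single use of a channel with input $V^r$, and feed it $\Phi_t(S^m)$. Node $j$ applies the two typicality tests to $\tau_j$-classes. This is possible because $[\Phi_t(s^m)]_{\tau_j}$ depends only on $[s^m]_{\tau_j}$.

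Represent a competing class sequence by $\tilde s^m$, and let $\theta=\tau_j\vee\theta(s^m,\tilde s^m)$. By Lemma V.1 and (M2), given $\Phi_t(s^m)$, the classes $[\Phi_t(\tilde s^m)]_{\tau_j}$ are drawn from $P$ conditioned on $[\Phi_t(s^m)]_\theta$. The union bound in Theorem V.2 now applies with the stated entropies and mutual informations. ∎

## VIII. Conclusions

We have classified all finite memoryless sources, for any number of transmitters, according to whether their lossless transmission over compound MACs is separable and whether it is computable. The two properties coincide. A Mal'cev source can be hashed locally, and its statistics and side information then matter only through finitely many conditional entropies. Every other source has a part that survives local recoding letter by letter, and a channel can use that part to test permutations.

We have not shown that a bounded number of receivers suffices for uncomputability. The corresponding classification for lossy transmission is also left open.

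## Appendix A: Proof of Lemma V.1

Call a nonempty set $R\subseteq\Omega^E$, with $E$ finite, *invariant* if it is closed under applying local maps coordinate by coordinate. It then contains all constant tuples.

An invariant binary relation is a congruence. Symmetry follows by applying $\mu$ to $(a,a),(a,b),(b,b)$, and transitivity by applying it to $(a,b),(b,b),(b,c)$. In particular $\theta\circ\phi=\theta\vee\phi$ for congruences, so their lattice is modular.

For $i\in E$ and $B\subseteq E$, define the congruence
$$\theta_{i|B}=\{(y_i,z_i):y,z\in R,\ y_B=z_B\}.$$
For $x\in R$, the tuples of $R$ that agree with $x$ on $B$ take at $i$ exactly the values in the $\theta_{i|B}$-class of $x_i$. Indeed, if $y_i=x_i$ and $y_B=z_B$, then $\mu(x,y,z)$ agrees with $x$ on $B$ and with $z$ at $i$.

Sample a tuple of $R$ one coordinate at a time, drawing each from $P$ conditioned on the values that remain possible. *We claim that the resulting law does not depend on the order of the coordinates.*

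The claim implies the lemma. Take $E=\Omega^m$, let $R$ be the set of local maps, and sample the coordinates $s^m$ and $\tilde s^m$ first. The pairs $(F(s^m),F(\tilde s^m))$ with $F\in R$ form a congruence. It contains all letter pairs and lies in every congruence that does, so it equals $\theta(s^m,\tilde s^m)$.

To prove the claim, write $\omega_s(\alpha,\beta)=P_\alpha(s)/P_\beta(s)$. Exchanging adjacent coordinates $i,j$ that follow the set $B$ preserves the probability of $x$ if
$$\omega_{x_i}(\theta_{i|B\cup j},\theta_{i|B})=\omega_{x_j}(\theta_{j|B\cup i},\theta_{j|B}).\tag{3}$$

*Matching the two intervals.* Let $\Delta=\{(y,z)\in R^2:y_B=z_B\}$. For a congruence $\alpha$ between $\theta_{i|B\cup j}$ and $\theta_{i|B}$, define the congruence
$$\alpha'=\{(y_j,z_j):(y,z)\in\Delta,\ y_i\,\alpha\,z_i\}.$$
Then
$$y_i\,\alpha\,z_i\iff y_j\,\alpha'\,z_j\qquad\text{for all }(y,z)\in\Delta.\tag{4}$$
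For the reverse implication, suppose $(\tilde y,\tilde z)\in\Delta$ has the same $j$th coordinates as $(y,z)$ and $\tilde y_i\,\alpha\,\tilde z_i$. The tuple $\mu(y,\tilde y,\tilde z)$ agrees with $z$ on $B\cup j$. Its $i$th coordinate is therefore $\alpha$-related to $z_i$, and it is also $\alpha$-related to $y_i$.

By (4) and symmetry, $\alpha\mapsto\alpha'$ is an order isomorphism between the two intervals in (3). Multiplying along a maximal chain, it suffices to prove
$$\omega_{x_i}(\alpha,\beta)=\omega_{x_j}(\alpha',\beta')\tag{5}$$
when $\beta$ covers $\alpha$, that is, when no congruence lies strictly between them.

*Flat covers.* Call the cover *flat* if $s\mapsto\omega_s(\alpha,\beta)$ is constant on $\beta$-classes. Its value is then the reciprocal of the number of $\alpha$-classes in $[s]_\beta$. By (4), this number at $x_i$ equals the number of $\alpha'$-classes in $[x_j]_{\beta'}$. Thus (5) holds if both covers are flat. By symmetry, we may now assume that $(\alpha,\beta)$ is not flat.

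*A splitting pair.* Choose $\eta$ maximal subject to $\eta\wedge\beta=\alpha$. Choose $\delta$ minimal subject to $\delta\le\beta$ and $\delta\not\le\alpha$, so that $\delta\not\le\eta$. We show that every congruence $\phi$ satisfies $\phi\le\eta$ or $\phi\ge\delta$.

Suppose $\phi$ satisfies neither, and put $\phi^+=\phi\vee(\delta\wedge\alpha)$. Minimality gives $\phi\wedge\delta\le\alpha$, so modularity gives $\phi^+\wedge\delta=\delta\wedge\alpha$. Since $\delta\vee\alpha=\beta$, (M2) yields
$$\omega_s(\eta,\eta\vee\beta)=\omega_s(\alpha,\beta)=\omega_s(\delta\wedge\alpha,\delta)=\omega_s(\phi^+,\phi^+\vee\delta).$$
This function of $s$ is constant on $\eta$-classes and on $\phi$-classes, hence on $(\eta\vee\phi)$-classes. Maximality gives $\eta\vee\phi\ge\beta$. The cover is then flat, a contradiction.

In particular, each $\alpha_k$ is below $\eta$ or above $\delta$. So a map is local whenever it depends only on the $\eta$-classes of its arguments and takes values in a single $\delta$-class.

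*Covers that are not flat.* Choose $(c,c')\in\delta\setminus\eta$, and $(y,z)\in\Delta$ with $(y_i,z_i)\in\beta\setminus\alpha$. Then $(y_i,z_i)\notin\eta$. For any $u\in R$, let $g(s,t)=c'$ if $s\,\eta\,z_i$ and $t\,\eta\,u_i$, and let $g(s,t)=c$ otherwise. This map is local.

The pair $(g(y,u),g(z,u))$ lies in $\Delta$, and its $i$th coordinates $c,c'$ are not $\alpha$-related. By (4) its $j$th coordinates differ, so one of them is $c'$. This forces $u_j\,\eta\,u_i$.

Since $u\in R$ was arbitrary, $\eta\vee\alpha'=\eta\vee\alpha=\eta$ and $\eta\vee\beta'=\eta\vee\beta\ne\eta$. Hence $\eta\wedge\beta'=\alpha'$. By (M2) and $x_i\,\eta\,x_j$, both sides of (5) equal $\omega_{x_i}(\eta,\eta\vee\beta)$. ∎

## Appendix B: Proof of Lemma VI.1

A *system* is a finite family of variables $\xi_i\in\Omega$ together with equations, each requiring two variables to have the same $k$th component for some $k$. Every constant tuple is a solution. The system is *regular* if its solution set carries a law
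$$\nu(\xi)=\prod_ig_i(\xi_i),\qquad g_i>0,$$
under which every $\xi_i$ has law $P$. We write $\xi_C$ for a collection of components of the variables.

### A. An obstruction exists

*We claim that in some regular system, some variable $\xi_0$ and some $\xi_C$ are not independent given their common part.* Suppose otherwise. Then every regular system has the following property.

(∗) Given $\xi_C$, the variable $\xi_i$ has law $P$ conditioned on its set of possible values. As $\xi_C$ varies, these sets form a partition of $\Omega$.

We deduce (M1) and (M2), contrary to the hypothesis on $P$.

*Every system is regular.* With no equations, take the product law. Now add an equation $u=v$, between two $k$th components, to a regular system with law $\nu$. Put $q(a)=\nu(v=a\mid u=a)$, which is positive because constant tuples are solutions, and define
$$\nu'(\xi)=\nu(\xi)\,\mathbf 1\{u=v\}/q(u).$$
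This law has the required product form, and under it $u$ has the law of $S_k$.

By (∗), given $u=v=a$, a variable $\xi_i$ has law $P$ conditioned on a part $B(a)$ of a partition. The constant solutions show that $s\in B(s_k)$ for all $s$. Thus, under $\nu'$, $\xi_i$ is obtained by drawing $S\sim P$ and redrawing it within its part. It has law $P$, as required.

*Rectangularity.* Let $B,C$ be sets of variables, and let $x,y,z$ be solutions with $x_C=y_C$ and $y_B=z_B$. We construct a solution $u$ with $u_B=x_B$ and $u_C=z_C$. Number the variables of $B$ and start with $u=z$. Suppose $u_C=z_C$ and $u_{<i}=x_{<i}$, where $<i$ denotes the earlier variables of $B$.

Form the system whose solutions are the pairs $(v,v')$ of solutions with $v_C=v'_C$. Apply (∗) to $v'_i$ given $(v_B,v'_{<i})$. The pairs $(y,x)$ and $(z,u)$ show that $x_i$ and $u_i$ lie in the same part. Since $(x,x)$ is also such a pair, some pair has $v_B=x_B$, $v'_{<i}=x_{<i}$ and $v'_i=u_i$.

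These solutions $v,v'$ agree on $C$ and on $<i$. So $x_i$ and $u_i$ lie in the same part for the original system given those variables. We may therefore replace $u$ by a solution that has $u_i=x_i$ and is unchanged on $C$ and $<i$. Induction completes the construction.

*Condition (M1).* The local maps $\Omega^3\to\Omega$ are the solutions of a system with variables indexed by $\Omega^3$. Take $B=\{(s,t,t)\}$ and $C=\{(s,s,t)\}$, with $s,t$ ranging over $\Omega$. Let $x,y,z$ be the three projections. The solution $u$ is the required map $\mu$.

*Condition (M2).* Given congruences $\theta,\phi$, choose three sequences in $\Omega^m$ whose columns list all triples $(a,b,c)$ with $a\,\theta\,b$ and $b\,\phi\,c$. In the system of local maps on $\Omega^m$, the three corresponding variables range over exactly these triples. By (∗), their law is
$$P(b)\,\frac{P(a)}{P_\theta(b)}\,\frac{P(c)}{P_\phi(b)}.$$
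By (M1), $\theta\circ\phi=\theta\vee\phi$. So (∗) also gives the pair $(a,c)$ the law $P(a)P(c)/P_{\theta\vee\phi}(a)$. Computing the probability of $a=c=s$ in both ways gives (M2). This proves the claim.

### B. Recodings respect the obstruction

Fix the regular system, $\xi_0$ and $\xi_C$ given by the claim. On $L^2(P)$ define
$$M\varphi=\mathbb E\big[\,\mathbb E[\varphi(\xi_0)\mid\xi_C]\,\big|\,\xi_0\big].$$
This operator is self-adjoint with spectrum in $[0,1]$. Its eigenvalue $1$ belongs to the functions of the common part of $\xi_0$ and $\xi_C$, which we write as $[\xi_0]_\gamma$. It commutes with multiplication by these functions.

By the claim, $M$ has an eigenvalue in $(0,1)$. Let $\lambda$ be the largest one. Choose a basis $\psi_1,\dots,\psi_d$ of its eigenspace class by class, normalized as in the lemma.

Take an $\epsilon$-recoding. Draw $\xi^m$ i.i.d. from $\nu$, and apply the recoding to each variable separately, obtaining $\zeta^N$. Let $\mathbf W$ erase the whole tuple $\xi(t)$ with probability $\epsilon$, independently over $t$. Adding the entropy bounds for the separate variables gives $H(\xi^m\mid\zeta^N,\mathbf W)=o(m)$.

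For any collection $B$ of components, $\zeta_B^N$ is a function of $\xi_B^m$. Therefore
$$\epsilon mH(\xi\mid\xi_B)-o(m)\le H(\zeta^N\mid\xi_B^m,\mathbf W)\le NH(\zeta(T)\mid\xi_B^m,\mathbf W,T)\le NH(\zeta(T)\mid\zeta_B(T)).\tag{6}$$

Any limit $\nu^*$ of the law of $\zeta(T)$ is supported on solutions and has marginals $P$. The product form of $\nu$ gives $D(\nu^*\|\nu)=H(\nu)-H(\nu^*)$, while (6) with $B$ empty gives $H(\nu^*)\ge H(\nu)$. Hence the law of $\zeta(T)$ tends to $\nu$. The two ends of (6) then differ by $o(m)$, so
$$I(\zeta(T);\xi_B^m,\mathbf W,T\mid\zeta_B(T))\to0 .\tag{7}$$

Let $M\varphi=\kappa\varphi$, and put $\varphi'(\xi_C)=\mathbb E[\varphi(\xi_0)\mid\xi_C]$. By (7) and Pinsker's inequality, with errors vanishing in mean square,
$$\mathbb E[\varphi(\zeta_0(T))\mid\xi_C^m,\mathbf W,T]\approx\varphi'(\zeta_C(T)),\qquad \mathbb E[\varphi'(\zeta_C(T))\mid\xi_0^m,T]\approx\kappa\varphi(\zeta_0(T)).$$
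The first relation remains true when $\mathbf W$ is dropped. Regard $\varphi_i=\varphi(Z(i))$ as an element of $L^2(P^m)$. Composing the two relations, and separately taking the squared norm of the first, gives
$$\frac1N\sum_i\|M^{\otimes m}\varphi_i-\kappa\varphi_i\|^2\to0,\qquad \frac1N\sum_i\big\langle\varphi_i,((1-\epsilon)\mathrm{Id}+\epsilon M)^{\otimes m}\varphi_i\big\rangle\to\kappa\|\varphi\|^2.\tag{8}$$

The eigenvalues $1$ and $\lambda$ of $M^{\otimes m}$ are isolated by gaps that do not depend on $m$. The first eigenspace consists of the functions of $[S^m]_\gamma$. The second consists of the combinations of the $\psi_q(S(t))$ with coefficients depending on $[S^m]_\gamma$.

For $\kappa\in\{1,\lambda\}$, the first limit in (8) therefore places $\varphi_i$ close to the corresponding eigenspace, on average over $i$. Taking class indicators for $\varphi$ proves part 2, and taking $\varphi=\psi_q$ proves part 3. On the $\lambda$-eigenspace, the second operator in (8) is multiplication by $1-\epsilon+\epsilon\lambda$. Thus $1-\epsilon+\epsilon\lambda=\lambda$, which forces $\epsilon=1$ and proves part 1. ∎

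## Appendix C: Converse Part of Theorem VI.4

Suppose $b^*\le1/\ell$ for infinitely many $\ell$. Choose codes with $\ell,m\to\infty$, $N=n\ell\le(1+o(1))m$ and vanishing error probability. All estimates below are along this sequence and are uniform in $\Lambda$. "For most $t$" means that the expected number of exceptions is $o(n)$.

The receivers with $\Lambda=\mathcal T_\ell$ or $\Lambda=\emptyset$ see a single designated block. By Lemma VI.2, most uses are valid, $N/m\to1$, and every $Z^w$ is a $1$-recoding.

### A. Covers

Put $H_\gamma=H(S\mid[S]_\gamma)>0$. Let $\mathcal G_0$ be the $\sigma$-field generated by $[S^m]_\gamma$, the set of valid uses, and the $\gamma$-classes of all letters sent at valid uses. Call $\mathcal G\supseteq\mathcal G_0$ *small* if $I(S^m;\mathcal G\mid[S^m]_\gamma)=o(N)$.

Part 2 of Lemma VI.1 and Fano's inequality show that $\mathcal G_0$ is small. Adding $O(n)$ bits or independent randomness preserves smallness. For small $\mathcal G$, we have $H(S^m\mid\mathcal G)=NH_\gamma+o(N)$.

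Given a small $\mathcal G$, a *cover* is a selection $\mathbf Z$ of blocks at valid uses, with $\mathcal G$-measurable positions, such that $H(S^m\mid\mathbf Z,\mathcal G)=o(N)$. Let $k$ be its expected number of blocks.

Compare its law given $\mathcal G$ with the product law that draws each letter from $P$ conditioned on its class. If $\Delta\ge0$ is the expected divergence between the two, typicality of the blocks gives
$$NH_\gamma-o(N)\le H(\mathbf Z\mid\mathcal G)=k\ell H_\gamma-\Delta+o(N).$$
Thus *every cover has $k\ge n-o(n)$*. Call a cover *tight* if $k\le n+o(n)$, in which case $\Delta=o(N)$. For each $w$, the valid blocks of $Z^w$ form a tight cover.

Marton's transportation inequality [22] states that a law on $L$ letters can be coupled with a product law at expected Hamming distance at most $\sqrt{L\,D/2}$, where $D$ is their divergence in nats. A tight cover can therefore be coupled with its product law at expected distance $o(N)$.

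Let $y$ be the vector of the values of $\psi_1,\dots,\psi_d$ on the letters of a tight cover. Under the product law, $y$ has mean zero, and its covariance is a diagonal projection $J$. Its entries are bounded, so
$$\mathbb E\,y^{\mathsf T}Gy=\mathbb E\operatorname{tr}(GJ)+o(N)\tag{9}$$
for every $\mathcal G$-measurable matrix $G$ of operator norm at most one.

We also need the following fact.

*No collisions.* Let $\beta$ be a map on the set of uses that is measurable with respect to a small $\mathcal G$. For each $w$, the expected number of $t$ such that $t$ and $\beta(t)$ are distinct valid uses with $Z_t^w=Z^w_{\beta(t)}$ is $o(n)$.

To prove it, add the set of these $t$ to $\mathcal G$ and join each such $t$ to $\beta(t)$. Keeping one valid block of $Z^w$ from each connected component still gives a cover. The number of blocks removed is at least half the number of these $t$, and a cover can lose only $o(n)$ blocks in expectation.

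### B. Linear relations between the recodings

Let $x^w$ be the vector of the values of the $\psi_q$ on $Z^w$, set to zero at invalid uses. Let $J^w$ be its projection in (9). Define $g$ in the same way from $S^m$. Given $[S^m]_\gamma$, the vector $g$ has mean zero, and its covariance is exactly a diagonal projection $J_0$.

Put $c_0=\sum_q\mathbb E\psi_q(S)^2>0$. Then $\mathbb E\operatorname{tr}J_0=mc_0$, and each valid block of $x^w$ has squared norm $\ell(c_0+o(1))$. Write $x\approx x'$ when $\mathbb E\|x-x'\|^2=o(N)$.

Part 3 of Lemma VI.1 gives $x^w\approx L_wg$ for a matrix $L_w=L_wJ_0$ depending only on $[S^m]_\gamma$. Apply (9) to the projection onto the left singular vectors of $L_w$ whose singular values $s$ exceed $1$. This gives $\mathbb E\sum_{s>1}(s^2-1)=o(N)$. We can therefore lower these singular values to $1$ and assume that $L_w$ is a contraction.

Since $\mathbb E\operatorname{tr}L_w^{\mathsf T}L_w=\mathbb E\|x^w\|^2+o(N)=Nc_0+o(N)$, we obtain
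$$\mathbb E\|g-L_w^{\mathsf T}L_wg\|^2\le\mathbb E\operatorname{tr}(J_0-L_w^{\mathsf T}L_w)=o(N).$$
Hence $g\approx L_w^{\mathsf T}x^w$. For each word $wa\in D$, it follows that
$$x^{wa}\approx Cx^w,\qquad C=J^{wa}L_{wa}L_w^{\mathsf T}J^w,\tag{10}$$
where $C$ is a $\mathcal G_0$-measurable contraction.

Let $C_{tt'}$ be the submatrix of $C$ belonging to uses $t,t'$. Using the Frobenius norm, put
$$\omega(t,t')=\|C_{tt'}\|_F^2/\ell,\qquad\rho_t=\sum_{t'}\omega(t,t').$$
Let $E$ be the set of valid uses with $\rho_t<c_0/2$. Compare the squared norms of the two sides of (10) on $E$, using (9) for the right side. The result is
$$\ell c_0\,\mathbb E|E|\le\tfrac12\ell c_0\,\mathbb E|E|+o(N).$$
Thus $\rho_t\ge c_0/2$ for most $t$.

### C. What the receivers enforce

Fix the receiver $(wa,v,\Lambda)$. Let $A$ be the set of valid uses with $Z_t^{va}\in\Lambda$, and $A'$ the set of valid uses with $Z_t^v\notin\Lambda$. Add $A$ and $A'$ to $\mathcal G_0$.

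By Fano's inequality, the blocks of $Z^{wa}$ on $A$ and of $Z^w$ on $A'$ form a cover. The receiver with $\mathcal T_\ell\setminus\Lambda$ gives a cover on the complementary sets of valid uses. The two covers have at most $2n$ blocks in total, so both are tight.

Let $G$ be $C$ with all entries outside $A\times A'$ set to zero. Applying (9) to this cover gives $\mathbb E(x^{wa})^{\mathsf T}Gx^w=o(N)$, because this quadratic form has zero diagonal. On the other hand, (10) and (9) for $Z^w$ give
$$\mathbb E(x^{wa})^{\mathsf T}Gx^w=\mathbb E(x^w)^{\mathsf T}C^{\mathsf T}Gx^w+o(N)=\mathbb E\|G\|_F^2+o(N).$$
Hence the expected $\omega$-weight of $A\times A'$ is $o(n)$.

Now average over a uniformly random subset $\Lambda$ of $\mathcal T_\ell$. A pair of valid uses with $Z_t^{va}\ne Z_{t'}^v$ lies in $A\times A'$ with probability $1/4$. Therefore
$$\mathbb E\sum_{t,t'}\omega(t,t')\,\mathbf 1\{Z_t^{va}\ne Z_{t'}^v\}=o(n)\qquad\text{for }v\in\{w,e\}.$$

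Using independent randomness, draw $\tau_{w,a}(t)$ from $\omega(t,\cdot)/\rho_t$ when $\rho_t\ge c_0/2$, and put $\tau_{w,a}(t)=t$ otherwise. For most $t$, the uses $t$ and $\tau_{w,a}(t)$ are valid and
$$Z_t^{wa}=Z^w_{\tau_{w,a}(t)},\qquad Z_t^a=Z^e_{\tau_{w,a}(t)}.\tag{11}$$
The maps $\tau_{w,a}$ and the sets on which (11) holds are all measurable with respect to one small $\sigma$-field.

### D. Recovering the permutations

Among the valid uses satisfying (11) for $w=e$, let $\beta(t)$ be the first one with the same image under $\tau_{e,a}$ as $t$. Then $Z_t^a=Z^a_{\beta(t)}$, so the absence of collisions gives $\beta(t)=t$ for most $t$. Hence $\tau_{e,a}$ agrees for most $t$ with a permutation $\sigma_a$, measurable with respect to the same $\sigma$-field.

By (11), $Z^e_{\tau_{w,a}(t)}=Z^e_{\sigma_a(t)}$ for most $t$. The absence of collisions for $\tau_{w,a}\circ\sigma_a^{-1}$ shows that $\tau_{w,a}(t)=\sigma_a(t)$ for most $t$. Induction on the length of $w$, using the first equality in (11), now gives
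$$Z_t^w=Z^e_{\sigma_w(t)}\qquad\text{for all }w\in D\text{ and most }t.$$

Finally, the absence of collisions for each $\sigma_w$ shows that, for most $t$,
$$\{w:Z_t^w=Z_t^e\}=\{w:\sigma_w(t)=t\}.$$
The set on the left belongs to $\mathcal A$ at every valid use. The expected fraction of points that pass therefore tends to one, and the test has value $1$. ∎
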